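\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.5cm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\H}{\mathbb{H}}
\renewcommand{\L}{\mathbb{L}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
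\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\tn}[1]{{\vert\kern-0.25ex\vert\kern-0.25ex\vert #1\vert\kern-0.25ex\vert\kern-0.25ex\vert}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{A short proof of well-posedness for reflected BSDEs\\ with a discontinuous integrator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the existence and uniqueness theorem of Possama\"i and Rodrigues for reflected backward stochastic differential equations (BSDEs) with an optional obstacle, a stochastic Lipschitz generator and an integrator that may jump. The contraction estimate comes from one integration by parts, once the weight $\cE(\beta A)$ is replaced by the equivalent weight $\cE(\beta A)_-/(1-\Delta A)$. A single fixed-point argument then covers all cases of the theorem, and its non-reflected counterpart, under the weaker condition $\beta(1-\Phi)^2>3-2\Phi$, where $\Phi<1$ bounds the jumps of $A$.
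\end{abstract}

\section{Introduction}

The aim of this paper is to simplify the well-posedness theory of reflected BSDEs whose time scale is allowed to jump, a class which contains both discrete-time and continuous-time equations. Leaving precise definitions for later, one looks for processes $(Y,Z,U,N,K)$ such that
\[
\begin{cases}
\displaystyle Y_t=\xi_T+\int_t^Tf_s(Y_s,Y_{s-},Z_s,U_s)\,\d C_s-(M_T-M_t)+K_T-K_t,\quad M=Z\cdot X+U\star\tilde\mu+N,\\[1ex]
Y\geq\xi,\ \text{and $K$ is non-decreasing and acts only when $Y$ meets $\xi$}.
\end{cases}
\]
The horizon $T$ is a possibly infinite stopping time, the obstacle $\xi$ is optional, and $C$ is predictable and non-decreasing. The generator has a stochastic Lipschitz coefficient $\alpha$, and the jumps of $A=\int_0^{\cdot\wedge T}\alpha^2\d C$ are bounded by a constant $\Phi$. Integrability is measured with the stochastic exponential $w=\cE(\beta A)$.

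\medskip
Lipschitz BSDEs go back to Pardoux and Peng \cite{PP}. El Karoui and Huang \cite{EH} introduced weights depending on $A$ in order to treat stochastic Lipschitz coefficients. Integrators with jumps were studied by Cohen and Elliott \cite{CE} and Bandini \cite{Ban}, who used stochastic exponentials as weights, and later by Papapantoleon, Possama\"i and Saplaouras \cite{PPS} and Papapantoleon, Saplaouras and Theodorakopoulos \cite{PST}. Reflected BSDEs are due to El Karoui, Kapoudjian, Pardoux, Peng and Quenez \cite{EKPPQ}. They were extended to general filtrations by Bouchard, Possama\"i, Tan and Zhou \cite{BPTZ}, and to irregular obstacles by Grigorova, Imkeller, Offen, Ouknine and Quenez \cite{GIOOQ} and Grigorova, Imkeller, Ouknine and Quenez \cite{GIOQ}. Recently, Elmansouri, Ouknine and Ouknine \cite{EOO} considered obstacles measurable with respect to a Meyer $\sigma$-field. In these works on reflected equations, the integrator is continuous.

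\medskip
Possama\"i and Rodrigues \cite[Theorem 3.4]{PR} proved well-posedness of the system above in full generality.\footnote{We follow the numbering of the arXiv version of \cite{PR} dated December 2024. Our $\beta$ is denoted by $\hat\beta$ there.} Theirs is the only proof that we know of, and the recent work of Possama\"i, Rodrigues and Saplaouras \cite{PRS} relies on their results. Its main difficulty lies in the \emph{a priori} estimates, which must control $Y$, $Y_-$ and $M$ together without losing the range $\Phi<1$.

\medskip
Our contribution is a proof in which this difficulty is settled by one identity. If $v=w_-/(1-\Delta A)$, then every c\`adl\`ag semimartingale $y$ satisfies
\begin{equation}\label{eq:idea}
\d(wy^2)=v\Big(\d(y^2)+y_-^2\,\d A+\big(\beta(1-\Delta A)-1\big)y^2\,\d A\Big).
\end{equation}
The quadratic variation contained in $\d(y^2)$, the term $y_-^2$ and the term $y^2$ now carry the same weight $v$, which is equivalent to $w$. Young's inequality then gives a contraction with constant $\Phi+1/(\beta(1-\Phi)-2)$. All the weighted integrability properties of the solution follow from one unweighted inequality at stopping times and a change of time. We use no result of \cite{PR}. Besides standard stochastic calculus, we only need the existence of the Snell envelope, Mertens' decomposition, and the inequalities of Garsia--Neveu and Hardy.

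\medskip
Section \ref{sec:prelim} sets up the equation. Section \ref{sec:main} states the results and compares them with earlier work. Section \ref{sec:stopping} solves the equation when the generator is a given process, Section \ref{sec:apriori} contains the \emph{a priori} estimates, and Section \ref{sec:proofs} concludes.

\medskip
{\small\textbf{Notations:} for a l\`adl\`ag path $y$, we write $y_-$ and $y_+$ for its left and right limits, $\Delta y=y-y_-$ and $y^T=y_{\cdot\wedge T}$. The symbol $\int_s^t$ denotes integration over $(s,t]\cap(0,\infty)$. For processes $Q$ and $Q'$, the notation $\d Q\geq\d Q'$ means that $Q-Q'$ is non-decreasing. The norm of $\L^2(\P)$ is $\|\cdot\|_2$, and $0\cdot\infty=0$.}

\section{Preliminaries and formulation of the reflected BSDE}\label{sec:prelim}

The framework is that of \cite[Section 2]{PR}, which we restate in the form needed below.

\subsection{Stochastic basis}

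The probability space $(\Omega,\cG,\P)$ carries a right-continuous filtration $\G=(\cG_t)_{t\geq0}$. We put $\cG_\infty=\bigvee_{t\geq0}\cG_t$, and suppose that $\cG$ contains the universal completion of $\cG_\infty$, so that suprema in time of the processes below are random variables. The filtration need not be complete. Results proved under the usual conditions still apply, because stopping times, optional processes and predictable processes of the augmented filtration agree, outside a null set, with objects of the same kind for $\G$ \cite[Proposition 1.1]{Jac}.

Pathwise statements are meant outside a null set. By the section theorem \cite[IV.84]{DMA}, an inequality between optional processes which holds at every stopping time holds identically; we use this without comment. We write $\cT_\sigma$ for the set of stopping times with values in $[\sigma,\infty]$, and $\cH^2$ for the space of square-integrable martingales. Uniformly integrable martingales are c\`adl\`ag, and their value at $\infty$ is their limit.

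\subsection{Stochastic integrals and orthogonal decomposition}

Let $X$ be an $\R^m$-valued, locally square-integrable martingale with $X_0=0$. Let $\mu$ be an integer-valued random measure on $[0,\infty)\times E$, where $E$ is a Blackwell space, with compensator $\nu$, and put $\tilde\mu=\mu-\nu$. In the notation of \cite{JS}, we assume that $M_\mu[\Delta X^i|\widetilde\cP]=0$ for all $i$. Let $C$ be a real-valued, predictable, right-continuous and non-decreasing process with $C_0=0$, such that $\d\langle X\rangle=c\,\d C$ and $\nu(\d t,\d x)=\mathsf{k}_t(\d x)\d C_t$, with $c$ and the kernel $\mathsf k$ predictable. For a measurable $u:E\to\R$, put $\bar u_t=\int_Eu\,\d\mathsf k_t$ and
\[
\tn{u}_t^2=\int_E\big(u-\bar u_t\Delta C_t\big)^2\d\mathsf k_t+\big(1-\nu(\{t\}\times E)\big)\bar u_t^2\,\Delta C_t ,
\]
with the convention of \cite[Section II.1]{JS} for undefined terms. Let $\mathfrak H_{\omega,t}$ be the set of $u$ for which $\tn{u}_t(\omega)$ is finite. The spaces $\H^2(X)$ and $\H^2(\mu)$ consist of the predictable $Z$ and the $\widetilde\cP$-measurable $U$ for which $\int_0^\infty\|c^{1/2}Z\|^2\d C$ and $\int_0^\infty\tn{U}^2\d C$ are integrable, modulo elements for which these integrals vanish. We always take versions with $U_t(\omega;\cdot)\in\mathfrak H_{\omega,t}$.

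The integrals $Z\cdot X$ and $U\star\tilde\mu$ form two closed stable subspaces of $\cH^2$ \cite[4.35 and 4.46]{Jac}. They are orthogonal to each other because $M_\mu[\Delta X^i|\widetilde\cP]=0$ \cite[7.39]{Jac}. Let $\cH^{2,\perp}$ be the orthogonal complement of their sum. By Hilbert space projection, every $M\in\cH^2$ has a unique decomposition
\begin{equation}\label{eq:orth}
M=Z\cdot X+U\star\tilde\mu+N,\quad N\in\cH^{2,\perp},\qquad\text{and}\qquad \d\langle M\rangle=\big(\|c^{1/2}Z\|^2+\tn{U}^2\big)\d C+\d\langle N\rangle .
\end{equation}
The second formula holds because the bracket of a martingale with any element of a stable subspace to which it is orthogonal vanishes \cite[4.26]{Jac}.

\subsection{Data and weighted spaces}

We make the following assumptions.
\begin{enumerate}[{\bf(D1)},leftmargin=1.1cm]
\item $T$ is a stopping time, and $\xi=(\xi_t)_{t\in[0,\infty]}$ is an optional process with values in $[-\infty,\infty)$. We suppose, as we may, that $\xi=\xi^T$. With $\xi^\star_t=\sup_{s\geq t}\xi_s^+\1_{\{s<T\}}$, both $\xi_T$ and $\xi^\star_0$ are in $\L^2$.
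\item For each $(\omega,t)$, the generator $f_t(\omega,\cdot)$ is a real function on $\R\times\R\times\R^m\times\mathfrak H_{\omega,t}$. The process $f(y,\mathrm y,z,U)$ is optional whenever $(y,\mathrm y,z)$ is constant and $U$ is $\widetilde\cP$-measurable with $U_t(\omega;\cdot)\in\mathfrak H_{\omega,t}$. There are non-negative predictable processes $r,\mathrm r,\theta^X,\theta^\mu$ such that, $\P\otimes\d C$--a.e.\ on $[0,T]$,
\[
|f(y,\mathrm y,z,u)-f(y',\mathrm y',z',u')|^2\leq r|y-y'|^2+\mathrm r|\mathrm y-\mathrm y'|^2+\theta^X\|c^{1/2}(z-z')\|^2+\theta^\mu\tn{u-u'}^2 .
\]
\item The process $\alpha^2=\max\{\sqrt r,\sqrt{\mathrm r},\theta^X,\theta^\mu\}$ is positive $\P\otimes\d C$--a.e.\ on $[0,T]$. The process $A_t=\int_0^{t\wedge T}\alpha^2\d C$ is finite for $t<\infty$, and $\Delta A\leq\Phi$ for a constant $\Phi$.
\end{enumerate}
If $Y$ is optional and l\`adl\`ag, approximation of $(Y,Y_-,Z)$ by processes with countably many values shows that $f(Y,Y_-,Z,U)$ agrees $\P\otimes\d C$--a.e.\ on $[0,T]$ with an optional process.

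For $\gamma\geq0$, recall that $\cE(\gamma A)=\mathrm e^{\gamma A^c}\prod_{s\leq\cdot}(1+\gamma\Delta A_s)$ solves $\d\cE(\gamma A)=\gamma\cE(\gamma A)_-\d A$. Its value at $\infty$ is its limit. We use the following spaces, and omit the index $\gamma$ when it is zero.
\begin{itemize}
\item $\cS^2_{T,\gamma}$ consists of the optional $Y=Y^T$ on $[0,\infty]$ with $\E[\sup_{t\in[0,T]}\cE(\gamma A)_tY_t^2]<\infty$.
\item $\H^2_{T,\gamma}$ consists of the optional $\phi$ with $\E[\int_0^T\cE(\gamma A)\phi^2\d C]<\infty$.
\item $\H^2_{T,\gamma}(X)$, $\H^2_{T,\gamma}(\mu)$ and $\cH^{2,\perp}_{0,T,\gamma}$ consist of the $Z\in\H^2(X)$, $U\in\H^2(\mu)$ and $N\in\cH^{2,\perp}$ for which the martingale $M=Z\cdot X$, $U\star\tilde\mu$ or $N$ satisfies $M_0=0$, $M=M^T$ and $\E[\int_0^T\cE(\gamma A)\d\langle M\rangle]<\infty$.
\item $\cI^2_{T,\gamma}$ consists of the non-negative, optional, right-continuous and non-decreasing $D=D^T$ on $[0,\infty]$ for which $D_T$ and $\int_{[0,\infty)}\cE(\gamma A)^{1/2}\d D$ are in $\L^2$. Here $D_{0-}=0$.
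\end{itemize}

\subsection{Formulation of the reflected BSDE}

Put $\overline\xi_t=\limsup_{s\uparrow t,\,s<t}\xi_s$ for $t\in(0,\infty]$. A \emph{solution} is a collection $(Y,Z,U,N,K^r,K^\ell)$ with the following properties, where $M$ is given by \eqref{eq:orth} and $K=K^r+K^\ell_-$.
\begin{enumerate}[{\bf(R1)},leftmargin=1.1cm]
\item $Y=Y^T$ is optional and l\`adl\`ag on $[0,\infty]$, and $(Z,U,N)\in\H^2_T(X)\times\H^2_T(\mu)\times\cH^{2,\perp}_{0,T}$.
\item $K^r$ and $K^\ell$ are in $\cI^2_T$. The process $K^r$ is predictable with $K^r_0=0$, and $K^\ell$ is the sum of its jumps, with $K^\ell_T=K^\ell_{T-}$.
\item $\E[\int_0^T|f(Y,Y_-,Z,U)|\d C]<\infty$, and
\[
Y_t=\xi_T+\int_t^Tf_s(Y_s,Y_{s-},Z_s,U_s)\,\d C_s-(M_T-M_t)+K_T-K_t,\quad t\in[0,\infty].
\]
\item $Y\geq\xi$, and the Skorokhod condition holds:
\[
(Y_{T-}-\overline\xi_T)\Delta K^r_T+\int_{(0,T)}(Y_{s-}-\overline\xi_s)\d K^r_s+\int_{[0,T)}(Y_s-\xi_s)\d K^\ell_s=0 .
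\]
\end{enumerate}
These are conditions (R1)--(R6) of \cite{PR}, regrouped. The integrands in {\bf(R4)} are non-negative. The Skorokhod condition therefore says that $\d K^r$, as a measure on $(0,\infty]$, is carried by $\{Y_-=\overline\xi\}$, and that $\d K^\ell$ is carried by $\{Y=\xi\}$.

\section{Main results}\label{sec:main}

\subsection{Existence and uniqueness for reflected BSDEs}

The integrability required of the data is the same as in \cite[Definition 3.1]{PR}.

\begin{definition}
The data are \emph{standard for} $\beta>0$ if
\[
\E\bigg[\cE(\beta A)_T\,\xi_T^2+\int_0^T\cE(\beta A)(\xi^\star_-)^2\,\d A+\int_0^T\cE(\beta A)\frac{|f(0,0,0,0)|^2}{\alpha^2}\,\d C\bigg]<\infty .
\]
\end{definition}

\begin{theorem}\label{thm:main}
Suppose that the data are standard for $\beta$, and that
\begin{equation}\label{eq:cond}
\Phi<1\quad\text{and}\quad\beta(1-\Phi)^2>3-2\Phi .
\end{equation}
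Then the reflected {\rm BSDE} has a solution with the following properties.
\begin{enumerate}[$(i)$]
\item $(Y,\alpha Y,\alpha Y_-,Z,U,N)\in\cS^2_{T,\beta}\times\H^2_{T,\beta}\times\H^2_{T,\beta}\times\H^2_{T,\beta}(X)\times\H^2_{T,\beta}(\mu)\times\cH^{2,\perp}_{0,T,\beta}$, and $K^r,K^\ell\in\cI^2_{T,\gamma}$ for every $\gamma\in(0,\beta)$.
\item For every stopping time $\sigma\leq T$,
\[
Y_\sigma=\esssup_{\tau\in\cT_\sigma,\ \tau\leq T}\E\bigg[\xi_\tau+\int_\sigma^\tau f_s(Y_s,Y_{s-},Z_s,U_s)\,\d C_s\bigg|\cG_\sigma\bigg].
\]
\item It is the only solution for which $f(Y,Y_-,Z,U)/\alpha\in\H^2_{T,\beta}$. In particular, it is the only one for which $(\alpha Y,\alpha Y_-,Z,U)\in\H^2_{T,\beta}\times\H^2_{T,\beta}\times\H^2_{T,\beta}(X)\times\H^2_{T,\beta}(\mu)$, and the requirement on $Y$, or on $Y_-$, can be omitted if $f$ does not depend on that argument.
\end{enumerate}
\end{theorem}

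Uniqueness means indistinguishability for $(Y,N,K^r,K^\ell)$ and equality in $\H^2(X)\times\H^2(\mu)$ for $(Z,U)$.

The hypotheses of \cite{PR} involve three constants. With $\lambda=\sqrt{1+\beta\Phi}$ and $\Gamma=(5+4\lambda+(1+\lambda)^2)/\beta$, they can be written as
\begin{equation}\label{eq:constants}
M_1=\frac{4\lambda^2}{\beta^2}+M_3,\qquad M_2=\frac{4\lambda^2}{\beta^2}+\Gamma,\qquad M_3=\frac4\beta+\max\Big\{1,\frac{\lambda^2}{\beta}\Big\}\Gamma .
\end{equation}
Indeed, the functions $\mathfrak f^\Phi(\beta)$ and $\mathfrak g^\Phi(\beta)$ of that paper equal $4\lambda^2/\beta^2$ and $(1+\lambda)^2/\beta^2$. The next statement contains \cite[Theorem 3.4]{PR}.

\begin{corollary}\label{cor:PR}
Suppose that the data are standard for $\beta$, and that one of the following holds:
\begin{enumerate}[$(i)$]
\item $M_1<1$;
\item $M_2<1$, and $f$ does not depend on $Y_-$;
\item $M_3<1$, and $f$ does not depend on $Y$.
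\end{enumerate}
Then all conclusions of Theorem {\rm\ref{thm:main}} hold. In particular, there is exactly one solution such that $(Z,U,N)\in\H^2_{T,\beta}(X)\times\H^2_{T,\beta}(\mu)\times\cH^{2,\perp}_{0,T,\beta}$ and, in the three cases respectively,
\[
(Y,\alpha Y,\alpha Y_-)\in\cS^2_T\times\H^2_{T,\beta}\times\H^2_{T,\beta},\qquad\alpha Y\in\H^2_{T,\beta},\qquad(Y,\alpha Y_-)\in\cS^2_T\times\H^2_{T,\beta}.
\]
\end{corollary}

\subsection{Existence and uniqueness for BSDEs}

A solution to the non-reflected BSDE is a quadruple $(Y,Z,U,N)$ satisfying {\bf(R1)} and {\bf(R3)} with $K=0$. It is constructed in \cite[Theorem 3.7]{PR} under conditions on smaller constants $\widetilde M_i$, obtained from \eqref{eq:constants} by replacing $\Gamma$ with $\widetilde\Gamma=(1+(1+\lambda)^2)/\beta$. This result needs no separate estimates here.

\begin{corollary}\label{cor:BSDE}
Suppose that $\xi=-\infty$ on $[0,T)$, that the data are standard for $\beta$, and that \eqref{eq:cond} holds, which is the case if $\widetilde M_i<1$ for some $i$. Then the {\rm BSDE} has a solution with the integrability in Theorem {\rm\ref{thm:main}}.$(i)$, and it is unique in the sense of Theorem {\rm\ref{thm:main}}.$(iii)$.
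\end{corollary}

\subsection{Comparison with the literature}

\paragraph{The earlier proof.} The estimates in \cite[Section 5]{PR} start from unweighted conditional bounds at stopping times and at predictable times. These are integrated against $\cE(\beta A)$ with the help of a second exponent, over which one optimises, and of formulas for products and quotients of stochastic exponentials. Further arguments deal with the weighted norm of $K$ and with the non-reflected case, and the fixed point is taken in three different spaces. Below, these steps are replaced by Proposition \ref{prop:apriori} and one fixed point in an $\L^2$-space.

The conclusion is also stronger. For $\Phi=0$, condition \eqref{eq:cond} reads $\beta>3$, while $M_i<1$ forces $\beta>13$. Moreover, we obtain $Y\in\cS^2_{T,\beta}$ in the reflected case, and $K^r,K^\ell\in\cI^2_{T,\gamma}$ without the additional assumption $\xi^+\1_{[0,T)}\in\cS^2_{T,\gamma}$.

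\paragraph{Borrowed ideas.} The argument closest to ours is Bandini's \cite{Ban}. She applies It\^o's formula to $\cE(\beta A)Y^2$ and uses multipliers depending on $\Delta A$, for a non-reflected equation with a predictable generator depending on $Y_-$ and on the integrand of the random measure. We have not found the weight $v$, or the identity \eqref{eq:idea}, in the literature. The unweighted expansion in Lemma \ref{lem:ito} is essentially the one in the proof of \cite[Lemma 5.3]{PR}, and Lemma \ref{lem:weights}.$(ii)$ is a variant of estimates in \cite{EH,PR}.

The reduction to a non-negative reward in Section \ref{sec:stopping} is a version of \cite[Lemma 4.1]{PR}, which is credited there to Zhang \cite{Zha}. Controlling the reflection by supermartingale inequalities is an idea of \cite{BPTZ}; see also \cite{GIOOQ,EOO}. Our proof of the Skorokhod condition ends with the covering argument of \cite[Theorem D.13]{KS} and \cite[Lemma 3.3]{GIOQ}. Iterating on the drift, rather than on the solution, is in the spirit of Liang, Lyons and Qian \cite{LLQ}.

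\begin{remark}
The number $3-2\Phi$ in \eqref{eq:cond} cannot be lowered below $2-\Phi$. Take $\Phi\in(0,1)$, $T=\infty$, $X=0$, $\mu=0$, $C_t=\Phi\lfloor t\rfloor$, $f=\mathrm y$, $\xi=-\infty$ on $[0,\infty)$ and $\xi_\infty=0$. Then $Y=0$ and $Y_t=(1-\Phi)^{\lfloor t\rfloor}$ are both solutions. The second has the integrability in Theorem {\rm\ref{thm:main}}.$(i)$ as soon as $(1+\beta\Phi)(1-\Phi)^2<1$, that is, $\beta(1-\Phi)^2<2-\Phi$.
\end{remark}

\section{Optimal stopping and Mertens' decomposition}\label{sec:stopping}

Call an optional process $h$ a \emph{driver} if $\int_0^\infty|h|\d A\in\L^2$. We denote by $\mathrm R(h)$ the problem {\bf(R1)}--{\bf(R4)} with $f(Y,Y_-,Z,U)\d C$ replaced by $h\,\d A$. To solve it, we use three classical results.

\begin{enumerate}[{\bf(C1)},leftmargin=1.1cm]
\item \emph{Snell envelope} (\cite[Appendix I, 22--23]{DMB}, \cite[Chapter II]{EK}). Let $H\geq0$ be optional on $[0,\infty]$, with $H_\infty=0$ and $\sup_tH_t\in\L^2$. There is an optional strong supermartingale $P$ of class (D) such that, for every stopping time $\sigma$,
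\[
P_\sigma=\esssup_{\tau\in\cT_\sigma}\E[H_\tau|\cG_\sigma]\quad\text{and}\quad\E[P_\sigma]=\sup_{\tau\in\cT_\sigma}\E[H_\tau].
\]
\item \emph{Mertens' decomposition} (\cite{Mer}, \cite[Appendix I, 20]{DMB}). Such a process can be written on $[0,\infty]$ as a uniformly integrable martingale minus $K^r+K^\ell_-$, where $K^r$ and $K^\ell$ are integrable, right-continuous and non-decreasing. The process $K^r$ is predictable, starts from zero and may jump at $\infty$. The process $K^\ell$ is adapted, with $K^\ell_{0-}=0$, and is the sum of its jumps on $[0,\infty)$.
\item \emph{The Garsia--Neveu inequality} (\cite[VI.99]{DMB}). Let $D$ be adapted, integrable, right-continuous and non-decreasing on $[0,\infty]$, with $D_{0-}=0$, and let $\zeta\in\L^2$ be non-negative. Suppose that $\E[D_\infty-D_{\tau-}|\cG_\tau]\leq\E[\zeta|\cG_\tau]$ for all stopping times $\tau$. Then $\|D_\infty\|_2\leq2\|\zeta\|_2$. If $D$ is predictable and $D_0=0$, it suffices to assume this with $D_\tau$ in place of $D_{\tau-}$.
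\end{enumerate}

The size of the data after time $t$, and that of a solution, are measured by the non-increasing processes\footnote{They are not adapted. They are jointly measurable, since $\sup_{s\geq t}\phi_s=\phi_t\vee\sup_{s>t}\phi_s$ and the last term is right-continuous in $t$.}
\[
R_t=|\xi_T|+\xi^\star_t+\int_t^\infty|h|\,\d A,\qquad\Theta_t=\sup_{s\in[t,\infty]}Y_s^2+(K_\infty-K_t)^2+\langle M\rangle_\infty-\langle M\rangle_t .
\]

\begin{proposition}\label{prop:snell}
For every driver $h$, the problem $\mathrm R(h)$ has a solution such that, for every stopping time $\sigma$,
\begin{align}
Y_\sigma&=\esssup_{\tau\in\cT_\sigma}\E\bigg[\xi_\tau+\int_\sigma^\tau h\,\d A\bigg|\cG_\sigma\bigg],\label{eq:rep}\\
\E[\Theta_\sigma|\cG_\sigma]&\leq168\,\E[R_\sigma^2|\cG_\sigma].\label{eq:tail}
\end{align}
\end{proposition}

\begin{proof}
\emph{Step 1: construction.} Put $J=\xi+\int_0^\cdot h\,\d A$, $W_t=\E[J_\infty|\cG_t]$ and $H=(J-W)^+$. Then $\sup_tH_t\in\L^2$, and $W=J=J_T$ on $[T,\infty]$, so that $H$ vanishes there. Let $P$ be given by {\bf(C1)}, and put $V=W+P$. For $\tau\in\cT_\sigma$, let $\tau'=\tau$ on $\{H_\tau>0\}$ and $\tau'=\infty$ elsewhere. Then $\E[W_\tau+H_\tau|\cG_\sigma]=\E[J_{\tau'}|\cG_\sigma]$. Since also $J\leq W+H$, we find
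\begin{equation}\label{eq:V}
V_\sigma=\esssup_{\tau\in\cT_\sigma}\E[J_\tau|\cG_\sigma]\quad\text{and}\quad\E[V_\sigma]=\sup_{\tau\in\cT_\sigma}\E[J_\tau].
\end{equation}
Thus $Y=V-\int_0^\cdot h\,\d A$ satisfies \eqref{eq:rep} and $Y\geq\xi$. By {\bf(C2)}, $V=V_0+M-K$, where $M$ is a uniformly integrable martingale starting from zero and $K=K^r+K^\ell_-$. As $P=0$ on $[T,\infty]$, we have $\E[K_\infty-K_T]=0$. Hence $K^r_\infty=K^r_T$ and $K^\ell_\infty=K^\ell_{T-}$. It follows that $Y$, $M$ and $K$ are stopped at $T$, that $Y_T=\xi_T$, and that
\begin{equation}\label{eq:frozen}
Y_t=\xi_T+\int_t^\infty h\,\d A-(M_\infty-M_t)+K_\infty-K_t,\quad t\in[0,\infty].
\end{equation}

\emph{Step 2: the bound \eqref{eq:tail}.} Fix $\sigma$ and $G\in\cG_\sigma$, and put $\zeta=\1_GR_\sigma$. For $\tau\in\cT_\sigma$, first \eqref{eq:rep} and then \eqref{eq:frozen} give
\[
\1_G|Y_\tau|\leq\E[\zeta|\cG_\tau]\quad\text{and}\quad\1_G\,\E[K_\infty-K_\tau|\cG_\tau]\leq2\,\E[\zeta|\cG_\tau].
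\]
The first inequality and Doob's inequality yield $\|\1_G\sup_{s\geq\sigma}|Y_s|\|_2\leq2\|\zeta\|_2$. Next, consider
\[
D^r_t=\1_G(K^r_t-K^r_{t\wedge\sigma})\quad\text{and}\quad D^\ell_t=\1_G\1_{\{t\geq\sigma\}}(K^\ell_t-K^\ell_{\sigma-}).
\]
For any stopping time $\tau$, both $D^r_\infty-D^r_\tau$ and $D^\ell_\infty-D^\ell_{\tau-}$ are at most $\1_G(K_\infty-K_{\tau\vee\sigma})$. So {\bf(C3)} applies to both processes with $2\zeta$, and $\|\1_G(K_\infty-K_\sigma)\|_2\leq8\|\zeta\|_2$. By \eqref{eq:frozen}, $\|\1_G(M_\infty-M_\sigma)\|_2\leq10\|\zeta\|_2$.

The choice $\sigma=0$, $G=\Omega$ shows that $K_\infty\in\L^2$ and $M\in\cH^2$. Thus \eqref{eq:orth} provides $(Z,U,N)$, and {\bf(R1)}--{\bf(R3)} hold. Summing the squares of the three bounds, for arbitrary $G$, gives \eqref{eq:tail}.

\medskip
\emph{Step 3: the Skorokhod condition.} Fix $\sigma$. By \eqref{eq:V}, there are $\tau_n\in\cT_\sigma$ such that
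\[
2^{-n}\geq\E[V_\sigma-J_{\tau_n}]=\E[K_{\tau_n}-K_\sigma]+\E[Y_{\tau_n}-\xi_{\tau_n}].
\]
Both random variables on the right are non-negative, so almost surely
\begin{equation}\label{eq:maxseq}
K_{\tau_n}-K_\sigma\longrightarrow0\quad\text{and}\quad Y_{\tau_n}-\xi_{\tau_n}\longrightarrow0 .
\end{equation}
On $\{Y_\sigma>\xi_\sigma\}$ we have $\tau_n>\sigma$ for large $n$, whence $\Delta K^\ell_\sigma\leq K_{\tau_n}-K_\sigma\to0$. Countably many stopping times exhaust the jumps of $K^\ell$, so $\d K^\ell$ is carried by $\{Y=\xi\}$.

Now fix a path on which \eqref{eq:maxseq} holds for every rational constant $\sigma=q$. Let $t\in(0,\infty]$ satisfy $Y_{t-}>\overline\xi_t$. Then $Y-\xi$ is bounded away from zero on $[q,t)$ for some rational $q<t$. The corresponding sequence has $\tau_n\geq t$ for large $n$, and therefore $K^r_t=K^r_q$. Thus $\{Y_->\overline\xi\}$ is covered by the countably many intervals $\{t>q:K^r_t=K^r_q\}$, none of which is charged by $\d K^r$.
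\end{proof}

\section{\emph{A priori} estimates}\label{sec:apriori}

In this section, the assumptions of Theorem \ref{thm:main} are in force. Recall that $\lambda^2=1+\beta\Phi$, and put
\[
w=\cE(\beta A),\qquad v=\frac{w_-}{1-\Delta A},\qquad\kappa=\Phi+\frac1{\beta(1-\Phi)-2}.
\]
Condition \eqref{eq:cond} says that $\beta(1-\Phi)-2>1/(1-\Phi)$, so $\kappa<1$. The process $v$ is predictable and locally bounded. Since $w_-\leq w\leq\lambda^2w_-$, it satisfies
\begin{equation}\label{eq:equiv}
\lambda^{-2}w\leq v\leq(1-\Phi)^{-1}w .
\end{equation}
Let $\cL$ be the Hilbert space of optional processes $h$ with $\|h\|_{\cL}^2=\E[\int_0^\infty vh^2\d A]<\infty$. Given solutions to $\mathrm R(h^1)$ and $\mathrm R(h^2)$, we write
\[
h=h^1-h^2,\quad y=Y^1-Y^2,\quad\eta=M^1-M^2,\quad k^r=K^{r,1}-K^{r,2},\quad k^\ell=K^{\ell,1}-K^{\ell,2}.
\]

\begin{proposition}\label{prop:apriori}
Every element of $\cL$ is a driver. The corresponding problem has exactly one solution, and this solution has the integrability in Theorem {\rm\ref{thm:main}}.$(i)$. Moreover, for $h^1,h^2\in\cL$,
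\begin{equation}\label{eq:contraction}
\E\bigg[\int_0^\infty v\,(y^2+y_-^2)\,\d A+\int_0^\infty v\,\d\langle\eta\rangle\bigg]\leq\kappa\,\|h^1-h^2\|_{\cL}^2 .
\end{equation}
\end{proposition}

We need two lemmata, which are proved in Section \ref{sec:lemmata}. The first is It\^o's formula for $y^2$.

\begin{lemma}\label{lem:ito}
Let $h^1$ and $h^2$ be drivers, and consider any solutions to $\mathrm R(h^1)$ and $\mathrm R(h^2)$. Then $y_{\infty-}=0$ and $y_+^2\geq y^2$. Moreover, $y_+^2=y_0^2+Q+\Pi$ on $[0,\infty)$, where $\Pi_t=\sum_{s\in[0,t]}(y_{s+}^2-y_s^2)$ and $Q$ is a c\`adl\`ag semimartingale satisfying
\begin{equation}\label{eq:Q}
\Delta Q=y^2-y_-^2\quad\text{and}\quad\d Q\geq\d L+\d\langle\eta\rangle-\big(2yh+h^2\Delta A\big)\d A
\end{equation}
for a local martingale $L$. Both $Q$ and $L$ start from zero.
\end{lemma}

The second is pathwise. Give $\d w$ a unit mass at zero, and put $\tau_x=\inf\{t\geq0:w_t>x\}$. For measurable $\phi\geq0$, the usual change of time \cite[VI.55]{DMB} reads
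\begin{equation}\label{eq:Lambda}
\Lambda(\phi)\coloneqq\int_{[0,\infty)}\phi\,\d w=\int_0^\infty\phi_{\tau_x}\1_{\{\tau_x<\infty\}}\,\d x .
\end{equation}

\begin{lemma}\label{lem:weights}
$(i)$ If $\phi\geq0$ is non-increasing and $\phi_{0-}=\phi_0$, then $w_t\phi_t\leq\Lambda(\phi)$ for all $t<\infty$, and $\Lambda(\phi_-)\leq\lambda^2\Lambda(\phi)$.

\smallskip
$(ii)$ If $h$ is measurable and $F_t=\int_t^\infty|h|\d A$, then, for all $t<\infty$,
\[
\Lambda(F^2)\leq\frac{4\lambda^4}\beta\int_0^\infty wh^2\,\d A\quad\text{and}\quad w_tF_t^2\leq\frac{4\lambda^4}\beta\int_t^\infty wh^2\,\d A .
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:apriori}]
By Lemma \ref{lem:weights}.$(ii)$ and \eqref{eq:equiv}, elements of $\cL$ are drivers. Proposition \ref{prop:snell} therefore provides a solution.

\medskip
\emph{Step 1: uniqueness.} Consider two solutions with $h^1=h^2$. By \eqref{eq:frozen}, which every solution satisfies, $\sup_ty_t^2$ is integrable. By Lemma \ref{lem:ito}, $y^2-L=y_0^2+Q-L+\Pi_-$ is non-decreasing and $y_{\infty-}=0$. Let $\sigma_n\uparrow\infty$ be bounded stopping times reducing $L$. For every stopping time $\tau$, we have $\E[y_{\tau\wedge\sigma_n}^2]\leq\E[y_{\sigma_n}^2]\to0$. Hence $y=0$, and so $\eta=k^r+k^\ell_-$. Comparing right jumps gives $k^\ell=0$. Then $\eta=k^r$ is a predictable martingale of finite variation, and it vanishes.

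\medskip
\emph{Step 2: the estimate \eqref{eq:contraction}.} Put $b=\beta(1-\Delta A)$, so that $b>2$. From $\d w=\beta w_-\d A$ we obtain, on $(0,\infty)$,
\[
\d w=bv\,\d A\quad\text{and}\quad w=v+(b-1)v\Delta A .
\]
As $w$ is predictable and of finite variation, $\d(wy_+^2)=w\,\d Q+w\,\d\Pi+y_-^2\d w$; see \cite[I.4.49]{JS}. Integrate this, subtract $w_t(y_{t+}^2-y_t^2)$ from both sides, and discard $y_0^2$ and the remaining jumps of $\Pi$, which are non-negative. We get
\[
w_ty_t^2\geq\int_0^tw\,\d Q+\int_0^ty_-^2\,\d w .
\]
Since $\Delta A\,\d Q=\d[A,Q]=\Delta Q\,\d A=(y^2-y_-^2)\d A$, we have the identity announced in \eqref{eq:idea}:
\[
w\,\d Q+y_-^2\d w=v\,\d Q+(b-1)v(y^2-y_-^2)\d A+bvy_-^2\d A=v\big(\d Q+y_-^2\d A+(b-1)y^2\d A\big).
\]
Now insert \eqref{eq:Q}, and use that
\[
2yh+h^2\Delta A\leq(b-2)y^2+\Big(\frac1{b-2}+\Delta A\Big)h^2\leq(b-2)y^2+\kappa h^2 .
\]
The result is the pathwise inequality
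\[
\int_0^tv\,(y^2+y_-^2)\,\d A+\int_0^tv\,\d\langle\eta\rangle\leq w_ty_t^2+\kappa\int_0^tvh^2\,\d A-\int_0^tv\,\d L .
\]
Take expectations at bounded stopping times $\sigma_n\uparrow\infty$ which reduce the last integral. By Step 1, both solutions satisfy \eqref{eq:rep}, so $|y_{\sigma_n}|\leq\E[\int_{\sigma_n}^\infty|h|\d A|\cG_{\sigma_n}]$. Lemma \ref{lem:weights}.$(ii)$ then gives
\[
\E\big[w_{\sigma_n}y_{\sigma_n}^2\big]\leq\frac{4\lambda^4}\beta\,\E\bigg[\int_{\sigma_n}^\infty wh^2\,\d A\bigg]\longrightarrow0,
\]
and \eqref{eq:contraction} follows by monotone convergence.

\medskip
\emph{Step 3: integrability.} Consider the solution for one $h\in\cL$. We have
\[
\tfrac13\Lambda(R^2)\leq w_T\xi_T^2+(\xi^\star_0)^2+\beta\int_0^\infty w(\xi^\star_-)^2\d A+\frac{4\lambda^4}\beta\int_0^\infty wh^2\,\d A,
\]
which is integrable because the data are standard. Apply \eqref{eq:tail} at $\sigma=\tau_x$ on the event $\{\tau_x<\infty\}$, and integrate in $x$. By \eqref{eq:Lambda} and Lemma \ref{lem:weights}.$(i)$, the random variable $\Xi=\Lambda(\Theta_-)$ satisfies
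\[
\E[\Xi]\leq\lambda^2\,\E[\Lambda(\Theta)]\leq168\lambda^2\,\E[\Lambda(R^2)]<\infty .
\]
All the required norms are bounded pathwise in terms of $\Xi$. Indeed, $Y^2$ and $Y_-^2$ are at most $\Theta_-$, and $w\,\d A\leq\lambda^2\d w/\beta$, so that
\[
\sup_{t<\infty}w_tY_t^2\leq\Xi\quad\text{and}\quad\int_0^\infty w(Y^2+Y_-^2)\,\d A\leq\frac{2\lambda^2}\beta\,\Xi .
\]
At $t=\infty$, we have $w_tY_t^2=w_T\xi_T^2$. By Tonelli's theorem,
\[
\int_0^\infty w\,\d\langle M\rangle=\int_{[0,\infty)}\big(\langle M\rangle_\infty-\langle M\rangle_{t-}\big)\d w_t\leq\Xi .
\]
In view of \eqref{eq:orth}, this settles $Y$, $Z$, $U$ and $N$.

Finally, let $\gamma\in(0,\beta)$, and define $p>1$ by $(1+\gamma)^p=1+\beta$. By convexity, $(1+\gamma a)^p\leq1+\beta a$ for $a\in[0,1]$, and in particular $p\gamma\leq\beta$. Hence $u=\cE(\gamma A)^{1/2}$ satisfies $u^p\leq w^{1/2}$, and $\Theta_-^{1/2}\leq\Xi^{1/2}w^{-1/2}\leq\Xi^{1/2}u^{-p}$. Giving $\d u$ a unit mass at zero, we obtain from Tonelli's theorem that
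\[
\int_{[0,\infty)}u\,\d(K^r+K^\ell)\leq\int_{[0,\infty)}\Theta_-^{1/2}\,\d u\leq\Xi^{1/2}\int_{[0,\infty)}u^{-p}\,\d u\leq\Xi^{1/2}\bigg(1+\int_1^\infty x^{-p}\,\d x\bigg).
\]
Thus $K^r,K^\ell\in\cI^2_{T,\gamma}$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:ito} and Lemma \ref{lem:weights}}\label{sec:lemmata}

\begin{proof}[Proof of Lemma \ref{lem:ito}]
The measure $\d K^{r,1}$ is carried by $\{Y^1_-=\overline\xi\}$, where $y_-\leq0$, and $\d K^{r,2}$ is carried by a set where $y_-\geq0$. The same reasoning applies to $K^\ell$. Therefore
\begin{equation}\label{eq:signs}
y_-\,\d k^r\leq0\ \text{on $(0,\infty]$},\quad\text{and}\quad y\,\Delta k^\ell\leq0 .
\end{equation}
Since $y_\infty=0$, the equation gives $y_{\infty-}=\Delta k^r_\infty$. Hence $y_{\infty-}^2=y_{\infty-}\Delta k^r_\infty\leq0$. Since $y_+=y-\Delta k^\ell$, we also have $y_+^2-y^2=-2y\Delta k^\ell+(\Delta k^\ell)^2\geq0$.

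Put $S=\eta-k^r-\int_0^\cdot h\,\d A$ and $Q=2\int_0^\cdot y_-\d S+[S]$. Then $\Delta S=y-y_-$, so $\Delta Q=y^2-y_-^2$. The process $y_+=y_0+S-k^\ell$ is a c\`adl\`ag semimartingale with left limits $y_-$, and It\^o's formula gives
\[
y_{t+}^2=y_0^2+Q_t+\sum_{s\in[0,t]}\big(-2y_s\Delta k^\ell_s+(\Delta k^\ell_s)^2\big)=y_0^2+Q_t+\Pi_t .
\]
Expanding the bracket of $\eta-k^r=S+\int_0^\cdot h\,\d A$, we find $\d[\eta-k^r]=\d[S]+(2(y-y_-)h+h^2\Delta A)\d A$. Consequently,
\[
\d Q=2y_-\d\eta-2y_-\d k^r+\d[\eta]-2\,\d[\eta,k^r]+\d[k^r]-\big(2yh+h^2\Delta A\big)\d A .
\]
As $k^r$ is predictable and of finite variation, $[\eta,k^r]$ is a local martingale \cite[I.4.49]{JS}. So is $L=2\int_0^\cdot y_-\d\eta-2[\eta,k^r]+[\eta]-\langle\eta\rangle$, and \eqref{eq:Q} follows from \eqref{eq:signs}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:weights}]
$(i)$ The interval $[0,t]$ has mass $w_t$, and $\phi\geq\phi_t$ on it. This is the first claim. For $a\geq0$, the sets $\{\phi>a\}$ and $\{\phi_->a\}$ either coincide, or are $[0,t)$ and $[0,t]$ for some $t\in(0,\infty)$. In the latter case their masses are $w_{t-}$ and $w_t\leq\lambda^2w_{t-}$. Integrating in $a$ gives the second claim.

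$(ii)$ Put $\psi(z)=|h_{\tau_z}|\1_{\{0<\tau_z<\infty\}}$. If $0<\tau_z<\infty$, then $z\leq w_{\tau_z}\leq\lambda^2w_{\tau_z-}$. Moreover, $\tau_z>\tau_x$ implies $z>x$. Writing $\d A=\d w/(\beta w_-)$ and using \eqref{eq:Lambda}, we obtain
\[
F_{\tau_x}\leq\frac{\lambda^2}\beta\int_x^\infty\frac{\psi(z)}z\,\d z .
\]
Hardy's inequality \cite[Theorem 328]{HLP} states that $\int_0^\infty(\int_x^\infty\psi(z)z^{-1}\d z)^2\d x\leq4\int_0^\infty\psi(z)^2\d z$. Here $\int_0^\infty\psi(z)^2\d z=\beta\int_0^\infty w_-h^2\d A$, which proves the first bound. The second follows by applying the first to $h\1_{(t,\infty)}$ and using $(i)$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By {\bf(D2)} and {\bf(D3)}, if $\delta f$ is the difference of the values of $f$ at two collections of processes whose differences are $\delta Y$, $\delta Z$ and $\delta U$, then on $[0,T]$
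\begin{equation}\label{eq:lip}
\Big(\frac{\delta f}{\alpha^2}\Big)^2\d A=\frac{|\delta f|^2}{\alpha^2}\,\d C\leq\big(|\delta Y|^2+|\delta Y_-|^2\big)\d A+\big(\|c^{1/2}\delta Z\|^2+\tn{\delta U}^2\big)\d C .
\end{equation}
The term in $\delta Y$, or in $\delta Y_-$, can be omitted if $f$ does not depend on that argument.

For $h\in\cL$, let $(Y^h,Z^h,U^h,\dots)$ be the solution to $\mathrm R(h)$, and define, $\P\otimes\d A$--a.e.,
\[
\Upsilon(h)=\frac{f(Y^h,Y^h_-,Z^h,U^h)}{\alpha^2}.
\]
Applying \eqref{eq:lip} with zero as the second collection, we see from Proposition \ref{prop:apriori}, \eqref{eq:equiv} and the standard data assumption that $\Upsilon(h)\in\cL$. By \eqref{eq:lip}, \eqref{eq:orth} and \eqref{eq:contraction},
\[
\|\Upsilon(h^1)-\Upsilon(h^2)\|_{\cL}^2\leq\kappa\,\|h^1-h^2\|_{\cL}^2 .
\]
Since $\kappa<1$, the map $\Upsilon$ has a unique fixed point $h$. It satisfies $h\,\d A=f(Y^h,Y^h_-,Z^h,U^h)\d C$ on $[0,T]$, so the solution to $\mathrm R(h)$ solves the reflected BSDE. Property $(i)$ is part of Proposition \ref{prop:apriori}. Property $(ii)$ is \eqref{eq:rep}, because $\xi$ and $A$ are stopped at $T$.

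Conversely, take any solution with $f(Y,Y_-,Z,U)/\alpha\in\H^2_{T,\beta}$. By \eqref{eq:equiv}, this means that $h'=f(Y,Y_-,Z,U)/\alpha^2$ is in $\cL$. The solution solves $\mathrm R(h')$, so the uniqueness in Proposition \ref{prop:apriori} gives $\Upsilon(h')=h'$. Hence $h'=h$, and the two solutions coincide. The last sentence of $(iii)$ follows from \eqref{eq:lip}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:PR} and Corollary \ref{cor:BSDE}]
Each of the six constants $M_i$ and $\widetilde M_i$ is at least $\widetilde\Gamma$. It therefore suffices to derive \eqref{eq:cond} from $\widetilde\Gamma<1$. In terms of $x=\beta(1-\Phi)=\beta+1-\lambda^2$, the latter inequality reads $x>2\lambda+3$. Thus $x>5$, so that $\Phi<1$, and
\[
4\beta=4x+4\lambda^2-4<4x+(x-3)^2-4=x^2-2x+5<x^2 .
\]
Hence $\beta(1-\Phi)^2=x^2/\beta>4$, which gives \eqref{eq:cond}. Corollary \ref{cor:PR} now follows from Theorem \ref{thm:main}.

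If $\xi=-\infty$ on $[0,T)$, then $\overline\xi=-\infty$ on $(0,T]$, and {\bf(R4)} is equivalent to $K^r=K^\ell=0$. The BSDE and the reflected BSDE then have the same solutions, and Corollary \ref{cor:BSDE} follows as well.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{Ban} E.~Bandini. Existence and uniqueness for backward stochastic differential equations driven by a random measure, possibly non quasi--left continuous. \emph{Electronic Communications in Probability}, 20(71):1--13, 2015.

\bibitem{BPTZ} B.~Bouchard, D.~Possama\"i, X.~Tan, and C.~Zhou. A unified approach to \emph{a priori} estimates for supersolutions of BSDEs in general filtrations. \emph{Annales de l'institut Henri Poincar\'e, Probabilit\'es et Statistiques}, 54(1):154--172, 2018.

\bibitem{CE} S.N.~Cohen and R.J.~Elliott. Existence, uniqueness and comparisons for BSDEs in general spaces. \emph{The Annals of Probability}, 40(5):2264--2297, 2012.

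\bibitem{DMA} C.~Dellacherie and P.-A.~Meyer. \emph{Probabilities and potential}. North-Holland, 1978.

\bibitem{DMB} C.~Dellacherie and P.-A.~Meyer. \emph{Probabilities and potential B: theory of martingales}. North-Holland, 1982.

\bibitem{EK} N.~El Karoui. Les aspects probabilistes du contr\^ole stochastique. In \emph{\'Ecole d'\'et\'e de probabilit\'es de Saint-Flour IX--1979}, Lecture Notes in Mathematics 876, pages 73--238. Springer, 1981.

\bibitem{EH} N.~El Karoui and S.-J.~Huang. A general result of existence and uniqueness of backward stochastic differential equations. In \emph{Backward stochastic differential equations}, Pitman Research Notes in Mathematics 364, pages 27--36. Longman, 1997.

\bibitem{EKPPQ} N.~El Karoui, C.~Kapoudjian, \'E.~Pardoux, S.~Peng, and M.-C.~Quenez. Reflected solutions of backward SDE's, and related obstacle problems for PDE's. \emph{The Annals of Probability}, 25(2):702--737, 1997.

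\bibitem{EOO} B.~Elmansouri, A.~Ouknine, and Y.~Ouknine. Reflected backward stochastic differential equations on Meyer $\sigma$-fields and nonlinear optimal stopping. arXiv:2612.12983, 2026.

\bibitem{GIOOQ} M.~Grigorova, P.~Imkeller, E.~Offen, Y.~Ouknine, and M.-C.~Quenez. Reflected BSDEs when the obstacle is not right-continuous and optimal stopping. \emph{The Annals of Applied Probability}, 27(5):3153--3188, 2017.

\bibitem{GIOQ} M.~Grigorova, P.~Imkeller, Y.~Ouknine, and M.-C.~Quenez. Optimal stopping with $f$-expectations: the irregular case. \emph{Stochastic Processes and their Applications}, 130(3):1258--1288, 2020.

\bibitem{HLP} G.H.~Hardy, J.E.~Littlewood, and G.~P\'olya. \emph{Inequalities}. Cambridge University Press, second edition, 1952.

\bibitem{Jac} J.~Jacod. \emph{Calcul stochastique et probl\`emes de martingales}. Lecture Notes in Mathematics 714. Springer, 1979.

\bibitem{JS} J.~Jacod and A.N.~Shiryaev. \emph{Limit theorems for stochastic processes}. Springer, second edition, 2003.

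\bibitem{KS} I.~Karatzas and S.E.~Shreve. \emph{Methods of mathematical finance}. Springer, 1998.

\bibitem{LLQ} G.~Liang, T.~Lyons, and Z.~Qian. Backward stochastic dynamics on a filtered probability space. \emph{The Annals of Probability}, 39(4):1422--1448, 2011.

\bibitem{Mer} J.-F.~Mertens. Th\'eorie des processus stochastiques g\'en\'eraux, applications aux surmartingales. \emph{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte Gebiete}, 22:45--68, 1972.

\bibitem{PPS} A.~Papapantoleon, D.~Possama\"i, and A.~Saplaouras. Existence and uniqueness results for BSDEs with jumps: the whole nine yards. \emph{Electronic Journal of Probability}, 23(121):1--68, 2018.

\bibitem{PST} A.~Papapantoleon, A.~Saplaouras, and S.~Theodorakopoulos. Existence, uniqueness and propagation of chaos for general McKean--Vlasov and mean-field BSDEs. arXiv:2408.13758, 2024.

\bibitem{PP} \'E.~Pardoux and S.~Peng. Adapted solution of a backward stochastic differential equation. \emph{Systems \& Control Letters}, 14(1):55--61, 1990.

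\bibitem{PR} D.~Possama\"i and M.~Rodrigues. Reflections on BSDEs. \emph{Electronic Journal of Probability}, 29(66):1--82, 2024. arXiv:2306.14615.

\bibitem{PRS} D.~Possama\"i, M.~Rodrigues, and A.~Saplaouras. Aggregation of value processes for semi-martingale BSDEs with jumps. arXiv:2609.25126, 2026.

\bibitem{Zha} J.~Zhang. \emph{Backward stochastic differential equations: from linear to fully nonlinear theory}. Springer, 2017.

\end{thebibliography}}

\end{document}
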